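\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumptionN}{Assumption~N}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\W}{\mathrm{W}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Sec}{\mathrm{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\essinf}{essinf}

\begin{document}

\title[Resolvent bounds for complex coefficients]{A short proof of the $\L^p$-resolvent bounds for divergence form operators with complex coefficients}
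\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of ter Elst, Haller-Dintelmann, Rehberg and Tolksdorf, found independently by Egert, states that a divergence form operator with $q$-elliptic coefficients and mixed boundary conditions is sectorial on $\L^p(\Omega)$ up to $p = qd/(d-2)$. We give an elementary proof. The resolvent equation is tested once with an exponentially weighted function, and the resulting inequality is integrated over the centre of the weight. The bound depends explicitly on the volume of $\Omega$, and an example shows that it cannot be made independent of the size of $\Omega$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A = -\nabla\cdot\mu\nabla$ be an elliptic operator with bounded measurable coefficients and mixed boundary conditions on a bounded open set $\Omega\subset\IR^d$, where $d\ge3$. For real $\mu$, the operator $-A$ generates an analytic semigroup on $\L^p(\Omega)$ for every $p\in(1,\infty)$. For complex $\mu$, a Sobolev embedding still gives the exponents with $|1/p-1/2|\le 1/d$, see \cite{Dav}, but no exponent outside this range works for all coefficients \cite{HMM}.

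How much further one can go for a given $\mu$ is measured by $q$-ellipticity. This algebraic condition originates in the work of Cialdea and Maz'ya \cite{CM} and was given its present form by Carbonaro and Dragi\v{c}evi\'c \cite{CD} and by Dindo\v{s} and Pipher \cite{DP}. It holds for $q$ in an interval $(p_0(\mu)',p_0(\mu))$. The main theorem of ter Elst, Haller-Dintelmann, Rehberg and Tolksdorf \cite[Thm.~3.1]{EHRT} asserts that $A$ is sectorial on $\L^p(\Omega)$ in the larger range
\begin{equation}\label{range}
 \frac{p_0(\mu)d}{d(p_0(\mu)-1)+2} < p < \frac{p_0(\mu)d}{d-2}.
\end{equation}

Their proof obtains weak reverse H\"older estimates by a Moser iteration and then invokes a version of Shen's extrapolation theorem \cite{Shen}. Egert's independent proof \cite{Eg} works with the semigroup. He first shows that it is contractive on $\L^q$, and then combines ultracontractivity with $\L^2$ off-diagonal estimates. This route also yields the angle of analyticity and allows unbounded sets. Earlier, the factor $d/(d-2)$ had been gained through weighted estimates for semigroups, by Liskevich, Sobol and Vogt \cite{LSV} for real coefficients with singular lower-order terms, and by ter Elst, Liskevich, Sobol and Vogt \cite{ELSV} for complex coefficients under a structural assumption on $\Im\mu$.

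The purpose of this note is to prove Theorem~\ref{main}, which is the result of \cite{EHRT}, directly from the equation $\lambda u+Au=f$. Let $p=qd/(d-2)$. We test with a truncation of
\[
 \eta_y^2|u|^{q-2}u,\qquad\text{where}\quad \eta_y(x)=\e^{-\delta|\lambda|^{1/2}|x-y|}.
\]
If $\delta$ is small, then the term containing $\nabla\eta_y$ can be absorbed, so there is no error term to iterate. The inequalities of Sobolev and H\"older then give
\[
 \int_\Omega \eta_y^{2d/(d-2)}|\lambda u|^p\dd x\le C\int_\Omega\eta_y^2|f|^p\dd x\qquad(y\in\IR^d).
\]
Integration over $y$ removes both weights and leaves the resolvent estimate. No semigroup, reverse H\"older inequality or extrapolation theorem is used.

The individual ingredients are known. The testfunction $|u|^{q-2}u$ goes back to \cite{CM} in this context, and localised or truncated versions appear in \cite{DP,EHRT,Eg,ELSV}. Exponential weights are Davies' device. The principle that weighted $\L^q$--$\L^p$ bounds imply $\L^p$ bounds is used in \cite{Dav,LSV,ELSV}, which are the closest to our argument in spirit. The simplification comes from carrying out all these steps within one energy estimate for the resolvent.

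One point in the statement needs care. The list of parameters for the resolvent bound in \cite[Thm.~3.1]{EHRT} does not include the size of $\Omega$, although the proof there produces a dependence on the diameter. We obtain exactly the stated list for $|\lambda|\ge1$, and an additional factor $1+|\Omega|^{1/d}$ for small $\lambda$. Proposition~\ref{example} shows that some such factor is necessary. The gradient estimates and the perturbation theorem of \cite{EHRT} are not considered here.

Section~\ref{prelim} fixes the setting and Section~\ref{results} contains the statements. The weighted estimate is proved in Section~\ref{weighted} and the theorem is deduced in Section~\ref{deduce}. The example, which is not needed for the proof, is in Section~\ref{size}.

\section{Notation and preliminary results}\label{prelim}

Let $d\ge3$ and $2^*=2d/(d-2)$. We fix a bounded open set $\Omega\subset\IR^d$ and a closed set $D\subset\partial\Omega$, and put $N=\partial\Omega\setminus D$. Functions are complex-valued, $\|\cdot\|_p$ is the norm of $\L^p(\Omega)$, and $p'=p/(p-1)$. The space $\W^{1,2}_D(\Omega)$ is the closure in $\W^{1,2}(\Omega)$ of the restrictions of functions in $\C_c^\infty(\IR^d\setminus D)$. We need the usual chain rule in this space.

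\begin{lemma}\label{chain}
Let $F\colon\IC\to\IC$ be $\C^1$ in the real sense, with bounded derivative and $F(0)=0$. Let $\eta\colon\IR^d\to\IR$ be bounded and Lipschitz. If $u\in\W^{1,2}_D(\Omega)$, then $\eta F(u)\in\W^{1,2}_D(\Omega)$, and its gradient is given by the product and chain rules.
\end{lemma}

\begin{proof}
Choose $\varphi_n\in\C_c^\infty(\IR^d\setminus D)$ converging to $u$ in $\W^{1,2}(\Omega)$ and almost everywhere on $\Omega$. The function $\eta F(\varphi_n)$ is Lipschitz with compact support in $\IR^d\setminus D$, so by mollification its restriction belongs to $\W^{1,2}_D(\Omega)$. Since $F'$ is bounded and continuous, $F(\varphi_n)\to F(u)$ and $F'(\varphi_n)\partial_j\varphi_n\to F'(u)\partial_ju$ in $\L^2(\Omega)$. Hence $\eta F(\varphi_n)\to\eta F(u)$ in $\W^{1,2}(\Omega)$.
\end{proof}

\subsection{The geometric setup}

We work under the geometric hypothesis of \cite{EHRT}.

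\begin{assumptionN}
For some $M\ge1$, each $x\in\overline N$ has an open neighbourhood $U_x$ and a chart $\Phi_x$ with the following properties. The chart is a homeomorphism from an open neighbourhood of $\overline{U_x}$ onto an open subset of $\IR^d$, both $\Phi_x$ and $\Phi_x^{-1}$ have Lipschitz constant less than $M$, and $\Phi_x(x)=0$. The images of $U_x$, $U_x\cap\Omega$ and $U_x\cap\partial\Omega$ are $(-1,1)^d$, $(-1,1)^{d-1}\times(0,1)$ and $(-1,1)^{d-1}\times\{0\}$, respectively.
\end{assumptionN}

It enters only through Sobolev's inequality. We include the standard proof in order to control the constant.

\begin{lemma}\label{sobolev}
Under Assumption~N there is a constant $C_S$, depending only on $d$ and $M$, such that
\[
 \|v\|_{2^*}^2\le C_S\big(\|v\|_2^2+\|\nabla v\|_2^2\big)\qquad(v\in\W^{1,2}_D(\Omega)).
\]
\end{lemma}

\begin{proof}
By density we may assume that $v$ is the restriction of a function in $\C_c^\infty(\IR^d\setminus D)$. If $x\in\overline N$, then $|\Phi_x|\ge1$ on $\partial U_x$ and $|\Phi_x|<\sqrt d$ on $U_x$. Hence $B(x,1/M)\subset U_x\subset B(x,M\sqrt d)$.

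Tile $\IR^d$ by closed cubes $Q$ of diameter $1/(2M)$. If $Q\cap\overline N=\emptyset$, then the extension of $v$ by zero is smooth on $Q$, and we set $U_Q=Q$. Otherwise we pick $x\in Q\cap\overline N$ and set $U_Q=U_x\supset Q$. Sobolev's inequality on $Q$ in the first case, and on the half cube $\Phi_x(U_x\cap\Omega)$ in the second, gives
\[
 \|v\|_{\L^{2^*}(Q\cap\Omega)}^2\le C(d,M)\,\|v\|_{\W^{1,2}(U_Q\cap\Omega)}^2 .
\]
Now sum over $Q$. The sum on the left is at least $\|v\|_{2^*}^2$ because $2^*\ge2$, and the overlap of the sets $U_Q$ is bounded in terms of $d$ and $M$.
\end{proof}

\subsection{The elliptic operator}

Let $\mu\in\L^\infty(\Omega;\IC^{d\times d})$ and $c_\bullet,c^\bullet>0$ satisfy
\begin{equation}\label{ell}
 |\mu(x)\xi|\le c^\bullet|\xi|,\qquad \Re\langle\mu(x)\xi,\xi\rangle\ge c_\bullet|\xi|^2\qquad(\xi\in\IC^d,\ \text{a.e.\ }x\in\Omega).
\end{equation}
Let $A_2$ be the operator in $\L^2(\Omega)$ associated with the form $\int_\Omega\langle\mu\nabla u,\nabla v\rangle\dd x$ on $\W^{1,2}_D(\Omega)$. Write $\Sec_\theta=\{z\in\IC\setminus\{0\}:|\arg z|<\theta\}$ and $R(\lambda)=(\lambda+A_2)^{-1}$.

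We use the following facts from the theory of sectorial forms \cite[Ch.~V and VI]{Kato}. There are $\theta_2\in(\pi/2,\pi)$ and $C>0$, depending only on $c_\bullet$ and $c^\bullet$, such that $\Sec_{\theta_2}\subset\rho(-A_2)$ and
\begin{equation}\label{L2}
 \|\lambda R(\lambda)f\|_2\le C\|f\|_2\qquad(\lambda\in\Sec_{\theta_2},\ f\in\L^2(\Omega)).
\end{equation}
Moreover, $tR(t)\to I$ strongly in $\L^2(\Omega)$ as $t\to\infty$, and $A_2^*$ is the operator with coefficients $\mu^*$.

As in \cite{EHRT}, the operator $A_p$ is the part of $A_2$ in $\L^p(\Omega)$ if $p>2$, and the closure of $A_2$ in $\L^p(\Omega)$ if $p<2$. Closability will be part of what we prove.

For $q\in(1,\infty)$ define
\[
 \cJ_q\xi=\frac2{q'}\Re\xi+\frac{2\ii}q\Im\xi,\qquad
 \Delta_q(\mu)=\essinf_{x\in\Omega}\min_{|\xi|=1}\Re\langle\mu(x)\xi,\cJ_q\xi\rangle .
\]
One calls $\mu$ \emph{$q$-elliptic} if $\Delta_q(\mu)>0$. By \cite{CD} this happens precisely for $q$ in an interval $(p_0(\mu)',p_0(\mu))$ with $p_0(\mu)\in(2,\infty]$. We use this fact only to express the range \eqref{range}, which is read as $1<p<\infty$ if $p_0(\mu)=\infty$. The next observation is also known, see \cite{CD,Eg}.

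\begin{lemma}\label{adjoint}
If $q\ge2$ and $\Delta_q(\mu)>0$, then $\Delta_q(\mu^*)\ge\Delta_q(\mu)/(q-1)$.
\end{lemma}

\begin{proof}
For $\xi\in\IC^d$ put $\zeta=\ii\cJ_q\xi$. Then $\cJ_q\zeta=\frac4{qq'}\ii\xi$ and $|\zeta|\ge\frac2q|\xi|$. Therefore
\[
 \Re\langle\mu^*\xi,\cJ_q\xi\rangle=\Re\langle\mu\zeta,\ii\xi\rangle=\frac{qq'}4\Re\langle\mu\zeta,\cJ_q\zeta\rangle\ge\frac{q'}q\Delta_q(\mu)|\xi|^2. \qedhere
\]
\end{proof}

\section{Formulation of the main results}\label{results}

Given $p\in(1,\infty)$, set
\begin{equation}\label{q}
 q=\max\Big\{2,\ \frac{d-2}d\,p,\ \frac{d-2}d\,p'\Big\}.
\end{equation}
Condition \eqref{range} is equivalent to $q<p_0(\mu)$, that is, to $\Delta_q(\mu)>0$.

\begin{theorem}\label{main}
Let $d\ge3$, let $\Omega\subset\IR^d$ be bounded and open, and let $D\subset\partial\Omega$ be closed. Suppose that Assumption~N and \eqref{ell} hold. Let $p$ satisfy \eqref{range}, let $q$ be given by \eqref{q}, and let $0<\gamma_0\le\Delta_q(\mu)$. Then $A_p$ is well defined and sectorial. More precisely, there are $\theta\in(\pi/2,\pi)$ and $C>0$ such that $\Sec_\theta\subset\rho(-A_p)$ and
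\begin{equation}\label{bound}
 \|\lambda(\lambda+A_p)^{-1}f\|_p\le C\big(1+\min\{|\Omega|^{1/d},|\lambda|^{-1/2}\}\big)\|f\|_p
\end{equation}
for all $\lambda\in\Sec_\theta$ and $f\in\L^p(\Omega)$. The angle $\theta$ depends only on $d$, $p$, $c_\bullet$, $c^\bullet$ and $\gamma_0$. The constant $C$ depends only on these and on $M$.
\end{theorem}

The proof is given in Section~\ref{deduce}. Sectorial operators on reflexive spaces are densely defined \cite[Prop.~2.1.1(h)]{Haase}, so it follows that $-A_p$ generates a bounded analytic $C_0$-semigroup.

Our second statement, proved in Section~\ref{size}, shows that the minimum in \eqref{bound} cannot be deleted. Note that every admissible sector $\Sec_\theta$ contains $\ii\IR\setminus\{0\}$.

\begin{proposition}\label{example}
Let $d\ge3$ and $p>2$. There are a constant matrix $\mu$ satisfying \eqref{ell} and \eqref{range}, bounded smooth domains $\Omega_k$ satisfying Assumption~N with $D=\emptyset$ and $M=2$, and numbers $\lambda_k\in\ii\IR\setminus\{0\}$, such that the norm of $\lambda_k(\lambda_k+A_p)^{-1}$ on $\L^p(\Omega_k)$ tends to infinity as $k\to\infty$.
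\end{proposition}

\section{Weighted estimates for resolvent equations}\label{weighted}

In this section Assumption~N and \eqref{ell} are in force, $q\ge2$ and $\Delta_q(\mu)\ge\gamma_0>0$. We put $\gamma=\min\{c_\bullet,\gamma_0\}$ and use the convention $0^0=1$. The first lemma provides the testfunction. It is truncated smoothly, so that the classical chain rule applies.

\begin{lemma}\label{test}
Let $u\in\W^{1,2}_D(\Omega)$, $\eps>0$ and $m=|u|/(1+\eps|u|)$. Then $\eta m^su\in\W^{1,2}_D(\Omega)$ for every $s\ge0$ and every bounded Lipschitz function $\eta\colon\IR^d\to\IR$. Almost everywhere,
\[
 |\nabla(m^su)|\le(1+s)m^s|\nabla u|
 \qquad\text{and}\qquad
 \Re\langle\mu\nabla u,\nabla(m^{q-2}u)\rangle\ge\gamma m^{q-2}|\nabla u|^2 .
\]
\end{lemma}

\begin{proof}
The map $F(z)=|z|^s(1+\eps|z|)^{-s}z$ is $\C^1$ with derivative bounded by $(1+s)\eps^{-s}$, so Lemma~\ref{chain} applies. At a given point write $u=|u|\e^{\ii\vartheta}$ and $\nabla u=\e^{\ii\vartheta}\xi$. The chain rule gives
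\[
 \nabla(m^su)=\e^{\ii\vartheta}m^s(\xi+t\Re\xi),\qquad t=\frac s{1+\eps|u|}\in[0,s],
\]
and the first inequality follows. For the second, observe that $\Re\langle\mu\xi,\xi+t\Re\xi\rangle$ is affine in $t$. It is at least $c_\bullet|\xi|^2$ at $t=0$. It is at least $\gamma_0|\xi|^2$ at $t=q-2$, since $\xi+(q-2)\Re\xi=\frac q2\cJ_q\xi$. Hence it is at least $\gamma|\xi|^2$ for all $t\in[0,q-2]$.
\end{proof}

\begin{proposition}\label{key}
There are $\theta\in(\pi/2,\theta_2]$ and $\delta\in(0,1]$, depending only on $q$, $c_\bullet$, $c^\bullet$ and $\gamma_0$, and a constant $C$, depending in addition on $C_S$, with the following property. Let $\lambda\in\Sec_\theta$, $f\in\L^q(\Omega)$ and $u=R(\lambda)f$. Let $\eta\colon\IR^d\to(0,\infty)$ be bounded and Lipschitz with $|\nabla\eta|\le\delta|\lambda|^{1/2}\eta$. Then
\begin{equation}\label{keyest}
 \big\|\eta|u|^{q/2}\big\|_{2^*}^2\le C\,\frac{1+|\lambda|}{|\lambda|^q}\int_\Omega\eta^2|f|^q\dd x .
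\end{equation}
\end{proposition}

\begin{proof}
With $m$ as in Lemma~\ref{test}, consider the finite quantities
\begin{gather*}
 X=\int_\Omega\eta^2m^{q-2}|u|^2\dd x,\qquad Y=\int_\Omega\eta^2m^{q-2}|\nabla u|^2\dd x,\qquad E=|\lambda|X+Y,\\
 Z=\int_\Omega\eta^2\langle\mu\nabla u,\nabla(m^{q-2}u)\rangle\dd x .
\end{gather*}
The lemma gives $\Re Z\ge\gamma Y$ and $|Z|\le KY$, where $K=(q-1)c^\bullet$. Put $\kappa=\gamma/(2K)\le1/2$ and choose $\theta\in(\pi/2,\theta_2]$ with $\cos\theta\ge-\kappa/2$. For $\lambda\in\Sec_\theta$ we have
\begin{align*}
 2|\lambda X+Z|&\ge\Re(\lambda X+Z)+\kappa|\lambda X+Z|\\
 &\ge(\Re\lambda+\kappa|\lambda|)X+(\gamma-\kappa K)Y\ge\frac\kappa2|\lambda|X+\frac\gamma2Y .
\end{align*}
Thus $E\le C_1|\lambda X+Z|$ with $C_1=4/\min\{\kappa,\gamma\}$. Define $\delta$ by $C_1(1+c^\bullet)\delta=1/2$.

Testing the equation $\lambda u+A_2u=f$ with $\eta^2m^{q-2}u$ yields
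\[
 \lambda X+Z=\int_\Omega\eta^2m^{q-2}f\overline u\dd x-2\int_\Omega\eta m^{q-2}\overline u\,\langle\mu\nabla u,\nabla\eta\rangle\dd x .
\]
The last term is at most $c^\bullet\delta E$ in modulus, because $2|\lambda|^{1/2}|u||\nabla u|\le|\lambda||u|^2+|\nabla u|^2$. For the first term, distinguish whether or not $|f|\le\delta|\lambda||u|$, and use $m\le|u|$, to obtain
\[
 m^{q-2}|f||u|\le\delta|\lambda|m^{q-2}|u|^2+(\delta|\lambda|)^{1-q}|f|^q .
\]
By the choice of $\delta$ it follows that
\begin{equation}\label{energy}
 E\le\frac12E+C_1(\delta|\lambda|)^{1-q}\int_\Omega\eta^2|f|^q\dd x .
\end{equation}

By Lemma~\ref{test}, the function $w=\eta m^{(q-2)/2}u$ belongs to $\W^{1,2}_D(\Omega)$ and satisfies
\[
 |\nabla w|\le\eta m^{(q-2)/2}\Big(\frac q2|\nabla u|+|\lambda|^{1/2}|u|\Big).
\]
So $\|\nabla w\|_2^2\le q^2E$ and $\|w\|_2^2=X\le|\lambda|^{-1}E$. Lemma~\ref{sobolev} gives $\|w\|_{2^*}^2\le C_S(q^2+|\lambda|^{-1})E$. Insert \eqref{energy} and let $\eps\downarrow0$. Since $|w|$ increases to $\eta|u|^{q/2}$, monotone convergence proves \eqref{keyest}.
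\end{proof}

\section{From weighted estimates to $\L^p$-estimates}\label{deduce}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $r=\min\{|\Omega|^{1/d},|\lambda|^{-1/2}\}$. The letter $C$ denotes constants with the dependence allowed in the theorem. We first show that
\begin{equation}\label{goal}
 \|\lambda R(\lambda)f\|_p\le C(1+r)\|f\|_p\qquad(\lambda\in\Sec_\theta,\ f\in\L^2(\Omega)\cap\L^p(\Omega)).
\end{equation}

Suppose that $p\ge2^*$. Then $p=2^*q/2$ and $1-q/p=2/d$. Take $\theta$ and $\delta$ from Proposition~\ref{key}, let $u=R(\lambda)f$, and for $y\in\IR^d$ put
\[
 \eta_y(x)=\e^{-\delta|\lambda|^{1/2}|x-y|}.
\]
This weight is admissible in Proposition~\ref{key}, and $\int_\Omega\eta_y^2\dd x\le\min\{|\Omega|,C|\lambda|^{-d/2}\}\le Cr^d$. By \eqref{keyest} and H\"older's inequality for the measure $\eta_y^2\dd x$,
\[
 \Big(\int_\Omega\eta_y^{2^*}|\lambda u|^p\dd x\Big)^{q/p}
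 \le C(1+|\lambda|)\int_\Omega\eta_y^2|f|^q\dd x
 \le C(1+|\lambda|)r^2\Big(\int_\Omega\eta_y^2|f|^p\dd x\Big)^{q/p}.
\]
Since $(1+|\lambda|)r^2\le1+r^2\le(1+r)^q$, we arrive at
\[
 \int_\Omega\eta_y^{2^*}|\lambda u|^p\dd x\le C(1+r)^p\int_\Omega\eta_y^2|f|^p\dd x .
\]
Integrate over $y\in\IR^d$. For $s>0$ one has $\int_{\IR^d}\eta_y(x)^s\dd y=s^{-d}a$, where $a\in(0,\infty)$ is independent of $x$ and $s$. The factor $a$ cancels, and Tonelli's theorem gives \eqref{goal}.

If $2\le p<2^*$, then $q=2$, and \eqref{goal} follows from \eqref{L2} and the case $p=2^*$ by the Riesz--Thorin theorem. If $p<2$, then Lemma~\ref{adjoint} allows us to apply the previous cases to $\mu^*$ and $p'$, with the same $q$ and with $\gamma_0/(q-1)$ in place of $\gamma_0$. As $R(\lambda)^*=(\overline\lambda+A_2^*)^{-1}$, duality gives \eqref{goal}.

It remains to identify the resolvent of $A_p$. Let $p\ge2$ and $f\in\L^p(\Omega)$. Then $u=R(\lambda)f$ and $A_2u=f-\lambda u$ lie in $\L^p(\Omega)$ by \eqref{goal}. So $\lambda+A_p$ is bijective, and its inverse is the restriction of $R(\lambda)$.

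Let $p<2$. By \eqref{goal}, $R(\lambda)$ has a bounded extension $R_p(\lambda)$ to $\L^p(\Omega)$. The convergence $tR_p(t)g\to g$ as $t\to\infty$ holds for $g\in\L^2(\Omega)$, and by \eqref{goal} and density it holds for all $g\in\L^p(\Omega)$. Suppose that $u_n\in\dom(A_2)$, $u_n\to0$ and $A_2u_n\to g$ in $\L^p(\Omega)$. Passing to the limit in $u_n=R(t)(tu_n+A_2u_n)$ gives $R_p(t)g=0$ for all $t>0$, whence $g=0$. Thus $A_2$ is closable in $\L^p(\Omega)$. The graph of $\lambda+A_p$ is the closure of $\{(R(\lambda)f,f):f\in\L^2(\Omega)\}$, which is $\{(R_p(\lambda)f,f):f\in\L^p(\Omega)\}$. Hence $(\lambda+A_p)^{-1}=R_p(\lambda)$.

In both cases \eqref{bound} now follows from \eqref{goal}.
\end{proof}

\begin{rem}
If $D=\partial\Omega$, then Lemma~\ref{sobolev} holds without the term $\|v\|_2^2$. The factor $1+|\lambda|$ in \eqref{keyest} can then be replaced by $|\lambda|$, and the proof gives \eqref{bound} without the minimum.
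\end{rem}

\section{Dependence on the size of the domain}\label{size}

The example is a truncated exponential horn. The Neumann Laplacian on such horns was studied by Davies and Simon \cite{DS}, and the construction is suggested by Kunstmann's observation \cite{Kun} that its $\L^p$-spectrum depends on $p$.

\begin{proof}[Proof of Proposition~\ref{example}]
Put $\tau=(pp')^{-1/2}$ and define $\psi\in(0,\pi/2)$ by $\cos\psi=1-2/p$, so that $\sin\psi=2\tau$. Let $\mu=\e^{\ii\psi}I$. Since $\cJ_s\xi=\xi+(1-2/s)\overline\xi$, we have $\Delta_s(\mu)=\cos\psi-|1-2/s|$. Hence $p_0(\mu)=p$ and \eqref{range} holds. With $n=d-1$ and $z=n(1/p+\ii\tau)$ one computes
\[
 \lambda:=\e^{\ii\psi}z(z-n)=-\e^{\ii\psi}n^2\tau(\sin\psi+\ii\cos\psi)=-\ii n^2\tau .
\]

Write points as $(t,y)\in\IR\times\IR^n$. For $k\ge1$ let $G_k$ be a bounded smooth domain that coincides with $\{|y|<\e^{-t}\}$ in the slab $0<t<3k$. The function $h=t-|y|^2/2$ has gradient $(1,-y)$, which is tangent to the surface $|y|=\e^{-t}$. For every smooth function $U$,
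\[
 \Delta\big(U(h)\big)=(1+|y|^2)U''(h)-nU'(h).
\]
Fix a nonzero $\chi\in\C_c^\infty((1,2))$. Define $u_k=\chi(h/k)\e^{zh}$ on the part of $G_k$ in the slab, and $u_k=0$ on the rest. Then $u_k$ vanishes unless $k<t<2k+1/2$, so it is smooth up to the boundary and has zero normal derivative. By Green's formula, $u_k\in\dom(A_p)$ and $A_pu_k=-\e^{\ii\psi}\Delta u_k$. On the support of $u_k$ we have $|y|^2\le\e^{-2k}\le1/k$, and therefore
\[
 |(\lambda+A_p)u_k|=|\Delta u_k-z(z-n)u_k|\le Ck^{-1}|\e^{zh}|
\]
there, with $C$ independent of $k$.

The change of variables $(t,y)\mapsto(h,y)$ preserves measure. For fixed $h\in(k,2k)$, the cross-section of the horn lies between the balls of radii $\e^{-h-1/2}$ and $\e^{-h}$. Its measure is thus comparable to $\e^{-nh}=|\e^{zh}|^{-p}$. Consequently
\[
 \|u_k\|_p^p\ge ck\qquad\text{and}\qquad\|(\lambda+A_p)u_k\|_p^p\le Ck^{1-p},
\]
with $c,C>0$ independent of $k$. So the norm of $\lambda(\lambda+A_p)^{-1}$ on $\L^p(G_k)$ tends to infinity.

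This norm does not change if $G_k$ and $\lambda$ are replaced by $\Omega_k=L_kG_k$ and $\lambda_k=L_k^{-2}\lambda$, where $L_k>0$. Since $\partial G_k$ is smooth and compact, we can take $L_k$ so large that the following holds. At each point of $\partial\Omega_k$ there are orthonormal coordinates, centred at that point, in which $\Omega_k$ coincides on $(-3,3)^d$ with $\{x_d>g(x')\}$, where $g(0)=0$ and $|\nabla g|\le1/d$. The charts $\Phi(x)=(x',x_d-g(x'))$ then verify Assumption~N with $M=2$.
\end{proof}

\end{document}
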